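\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title{Sharp Lipschitz dependence for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Laurens and Vi\c{s}an proved that the Benjamin--Ono flow is continuous on $H^s$ for $s>-\frac12$. For every such $s$, on the line and on the circle, we determine all pairs $(\sigma,r)$ with $\sigma\le s$ for which the flow is Lipschitz from $H^\sigma$ to $H^r$ on bounded subsets of $H^s$. The Lipschitz constant grows linearly in time, which is optimal. We also find the best H\"older exponent of the flow from $H^s$ to $H^r$. On the line, no derivatives are lost when the difference of the data has a bounded primitive. The proof combines an exact formula for the variation of the Lax propagator with a smoothing estimate for the semigroup underlying G\'erard's explicit formula.
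\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider real-valued solutions of the Benjamin--Ono equation
\begin{equation}\tag{BO}\label{BO}
\partial_t q=\mathsf Hq''-2qq'
\end{equation}
on the line $\R$ and on the circle $\T=\R/2\pi\Z$. Here $\mathsf H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The equation models long internal waves in a deep fluid \cite{Ben,Ono}. It is invariant under the reflection $q(t,x)\mapsto q(-t,-x)$, the Galilei boosts $q(t,x)\mapsto q(t,x-2ct)+c$, and the scaling
\begin{equation}\label{scaling}
q(t,x)\mapsto\lambda q(\lambda^2t,\lambda x),
\end{equation}
for which $H^{-1/2}$ is the critical Sobolev space.

Killip, Laurens and Vi\c{s}an \cite[Theorem~1.1]{KLV} proved that \eqref{BO} is globally well-posed in $H^s(\R)$ and $H^s(\T)$ for all $s>-\frac12$: the flow on smooth data has a unique continuous extension. The periodic case is originally due to G\'erard, Kappeler and Topalov \cite{GKT}. These theorems do not say how far apart two solutions with nearby data can be. Our main result answers this question. Throughout, $\la t\ra=1+|t|$ and
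\[
\alpha=\tfrac12\quad\text{on }\R,\qquad \alpha=1\quad\text{on }\T .
\]

\begin{theorem}\label{T:main}
Fix $s>-\frac12$, $\sigma\le s$, $r\in\R$ and $A>0$. If
\begin{equation}\label{range}
\sigma\ge-1-s\qquad\text{and}\qquad r\le\min\{\sigma,\,s-\alpha\},
\end{equation}
then any two solutions of \eqref{BO} whose data have $H^s$ norm at most $A$ satisfy
\begin{equation}\label{Lip}
\|q(t)-\wt q(t)\|_{H^r}\le C\la t\ra\,\|q(0)-\wt q(0)\|_{H^\sigma}\qquad\text{for all }t\in\R,
\end{equation}
with $C=C(s,\sigma,r,A)$. The factor $\la t\ra$ cannot be replaced by $o(|t|)$.

If \eqref{range} fails, then there are no $C,T>0$ for which \eqref{Lip} holds for all such solutions and all $|t|\le T$.
\end{theorem}

In particular, a Lipschitz bound in a single Sobolev norm ($r=\sigma$) exists exactly when $s\ge-\frac14$ on the line and $s\ge0$ on the circle. We first prove \eqref{Lip} for smooth solutions, and the well-posedness theorem of \cite{KLV} then follows from it in a few lines.

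\begin{corollary}\label{C:Holder}
Let $s>-\frac12$, $s-\alpha\le r<s$ and $t\neq0$. On every ball about the origin in $H^s$, the map $q(0)\mapsto q(t)$ is H\"older continuous from $H^s$ to $H^r$ with exponent $(s-r)/\alpha$, and with no larger exponent. It is not uniformly continuous from $H^s$ to $H^s$.
\end{corollary}

On the line, the loss of half a derivative is caused only by very long waves in the difference of the data. To state this, let $P_1$ be a smooth projection to frequencies $|\xi|\lesssim1$, and set
\[
\ell=0\quad\text{on }\R,\qquad \ell=|s|-s\quad\text{on }\T .
\]

\begin{theorem}\label{T:prim}
Fix $s>-\frac12$, $-1-s\le\sigma\le s$ and $A>0$. Suppose that $q(0)$ and $\wt q(0)$ have $H^s$ norm at most $A$ and that $\wt q(0)-q(0)=w'$ with $w\in L^\infty$. Then
\[
\|q(t)-\wt q(t)\|_{H^{\sigma-\ell}}\le C(s,\sigma,A)\la t\ra\bigl(\|w'\|_{H^\sigma}+\|P_1w\|_{L^\infty}\bigr)\qquad\text{for all }t\in\R .
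\]
The number $\ell$ cannot be decreased.
\end{theorem}

For example, for every $s>-\frac12$ the flow is Lipschitz from $H^s\cap L^1(\R)$ to $H^s(\R)$ on sets that are bounded in $H^s$. On the circle, the hypothesis says that the two data have the same mean.

\subsection{Prior work on dependence on the data}
The flow on $H^s(\R)$ is not $C^2$ for any $s$, by Molinet, Saut and Tzvetkov \cite{MST}. Koch and Tzvetkov \cite{KT} showed that for $s>0$ it is not uniformly continuous on bounded sets. Their mechanism also explains the number $\alpha$. A wave packet of frequency $N$ travels a distance $2Nt$, and a perturbation changes its phase by the integral of that perturbation along the way. For a perturbation of unit $L^2$ norm this can be of size $N^{1/2}$ on the line and $N$ on the circle.

As far as we know, the Lipschitz estimates available on the line require $s\ge0$. Tao \cite{Tao} obtained $L^2$ bounds for differences of $H^1$ solutions. Bounds in $H^s$, $s\ge0$, for data with the same low-frequency part belong to the $L^2$ theory of Ionescu--Kenig \cite{IK} and Molinet--Pilod \cite{MP}. The result closest to ours is that of Ifrim and Tataru \cite{IT}, who proved Lipschitz dependence in $H^{-1/2}$ for $L^2$ solutions. This is the case $s=0$, $\sigma=r=-\frac12$ of \eqref{Lip} on a bounded time interval. Iterating such local estimates gives constants that grow exponentially in time.

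More is known on the circle, for data with a fixed mean. Molinet \cite{Mol} proved that the flow is then Lipschitz on bounded subsets of $L^2$. G\'erard, Kappeler and Topalov \cite{GKT2} proved that the Birkhoff map is an analytic diffeomorphism for $s>-\frac12$, which describes the flow near any given datum. They deduced that the flow is nowhere locally uniformly continuous for $-\frac12<s<0$. Theorem~\ref{T:prim} gives the exact loss behind this phenomenon, uniformly on balls, and shows that it is absent on the line. Errors growing linearly in time were obtained in \cite{ACD} for a numerical scheme based on the explicit formula, for more regular periodic data. In another direction, G\'erard and Topalov \cite{GT} extended the continuity of the periodic flow to a logarithmic refinement of $H^{-1/2}$; we do not treat that space.

\subsection{The Lax structure}
Let $C_+$ be the projection onto the Hardy space $L^2_+$ of functions with nonnegative frequencies. Write $u_+=C_+u$, $T_uf=C_+(uf)$ and $D=-i\partial_x$. We use the Lax pair in the form adopted in \cite{KLV}:
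\[
\mc L=D-T_q,\qquad \mc P=-i\partial_x^2-2\partial_xT_q+2q_+' .
\]
Let $U(t)$ be the unitary propagator generated by $\mc P$. As observed in \cite{KLV}, this choice of $\mc P$ gives $q_+(t)=U(t)q_+(0)$. It therefore suffices to understand how $U(t)$ depends on the data.

G\'erard \cite{Ger} discovered that conjugating the frequency shifts $f\mapsto C_+(e^{-i\eta x}f)$ by the Lax propagator produces a semigroup $V_\eta$ that is expressed through the initial data alone. This is the source of his explicit formula; see also \cite[\S6]{KLV} and \cite{BKV}. We use his observation to write the variation of $U(t)$ as an integral over $\eta$ in which only the \emph{initial} perturbation appears (Proposition~\ref{P:formula}). No Gronwall argument is needed, and this is why the constants grow linearly in time.

\subsection{Smoothing in the shift parameter}
On the line, $V_\eta$ solves a transport equation in the variables $(\eta,x)$ with the rough nonlocal potential $T_{q(0)}$. Our main estimate, Proposition~\ref{P:smooth}, is a smoothing estimate for this equation in the spirit of Kato \cite{Kato}. After a Fourier transform in $\eta$ and the removal of a quadratic phase, the equation becomes a first-order equation in $x$ for a function with values in a Hilbert space. The correspondingly conjugated projection $C_+$ is bounded on $H^s$ for $|s|<\frac12$, which is just what is needed to reach all $s>-\frac12$.

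Section~\ref{S:Lax} reduces the problem to bounds on the variation of $U(t)$. This variation is computed in Section~\ref{S:var} and estimated in Section~\ref{S:est}. The positive results are proved in Section~\ref{S:WP} and their sharpness in Section~\ref{S:sharp}.

\section{Notation and preliminaries}

The Fourier transform is unitary, and $\T$ carries the measure $dx/2\pi$. The pairing $\la g,f\ra$ is linear in $f$. An unadorned $\|\cdot\|$ is the $L^2$ norm or the operator norm on $L^2$. We put $\|f\|_{H^a}=\|(1+|D|)^af\|$, $H^a_+=C_+H^a$ and $C_-=1-C_+$. The \emph{spectrum} of a function is the support of its Fourier transform. For $\eta\ge0$ (an integer on $\T$), $S_\eta$ is multiplication by $e^{i\eta x}$ on $L^2_+$. Thus $S_\eta^*f=C_+(e^{-i\eta x}f)$ and $1-S_\eta S_\eta^*=1_{[0,\eta)}(D)$.

Fix a smooth even function $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N\ge1$ let $P_{\le N}=\varphi(D/N)$. Let $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq 2$. Implicit constants may depend on Sobolev exponents and, except under a smallness hypothesis, on $A$. Before Section~\ref{S:sharp} they do not depend on $t$.

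We use the standard product estimate
\begin{equation}\label{prod}
\|u\psi\|_{H^\sigma}\lesssim\|u\|_{H^\sigma}\|\psi\|_{H^a}\qquad\text{for }a>\tfrac12,\ a\ge|\sigma| .
\end{equation}
With Lebesgue measure, it holds uniformly on circles of length at least $2\pi$. For real $w,q$ and $f,g\in L^2_+$ we also have
\begin{equation}\label{Hankel}
\la g,[T_w,T_q]f\ra=\la C_-(qg),wf\ra-\la wg,C_-(qf)\ra .
\end{equation}

The next two lemmas concern functions of $(x,z)\in\R^2$, with all Fourier multipliers acting in $x$. Define
\[
\|Y\|_{\mc X}=\|Y\|_{L^\infty_xL^2_z}+\sup_{N\ge2}N^{1/2}\|P_NY\|_{L^2_{x,z}} .
\]

\begin{lemma}\label{L:mult}
If $|b|<\frac12$, then $\|u(x)Y\|_{H^b_xL^2_z}\lesssim\|u\|_{H^b}\|Y\|_{\mc X}$.
\end{lemma}

\begin{proof}
By Schur's test it suffices to show that
\[
\|P_M(P_Ku\cdot Y)\|_{L^2_{x,z}}\lesssim\min\{K/M,M/K\}^{1/2}\|P_Ku\|\,\|Y\|_{\mc X}.
\]
For $M\simeq K$, use the $L^\infty_xL^2_z$ norm of $Y$. For $M\gg K$, only the pieces $P_NY$ with $N\simeq M$ contribute, and $\|P_Ku\|_{L^\infty}\lesssim K^{1/2}\|P_Ku\|$. For $M\ll K$, only $N\simeq K$ contribute, and $P_M$ maps $L^1_xL^2_z$ to $L^2_{x,z}$ with norm $O(M^{1/2})$.
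\end{proof}

For $t>0$ we set
\[
\Theta=\frac{(x-z)^2}{4t},\qquad \sD=e^{i\Theta}De^{-i\Theta}=D-\frac{x-z}{2t},
\]
and $\|\sF\|_{\mc Y^b}=\|(1+|\sD|)^b\sF\|_{L^2_{x,z}}=\|e^{-i\Theta}\sF\|_{H^b_xL^2_z}$.

\begin{lemma}\label{L:A2}
If $|b|<\frac12$, then $C_\pm$ are bounded on $\mc Y^b$, uniformly in $t$.
\end{lemma}

\begin{proof}
Fix $z$. We have $\sD=-e^{-itD^2}\frac{x-z}{2t}e^{itD^2}$, and $e^{itD^2}$ commutes with $C_\pm$. So the claim is that $C_\pm$ are bounded on $L^2$ with the weight $(1+|x-z|/2t)^{2b}$. After a translation and a dilation this weight is $(1+|x|)^{2b}$. It belongs to the class $A_2$, and the Hilbert transform is bounded on $L^2$ with any $A_2$ weight \cite{HMW}.
\end{proof}

\section{The Lax operator and its propagator}\label{S:Lax}

Until the proof of the main theorems, $q$ is a solution with data $q_0\in H^\infty$ satisfying $\|q_0\|_{H^s}\le A$. It is global and remains in $H^\infty$ \cite{ABFS}. We write $\mc L_t$ for the Lax operator of $q(t)$. From \cite[\S1.2 and \S4]{KLV} we recall that $\mc P$ is antisymmetric and that
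\[
\partial_t\mc L_t=[\mc P,\mc L_t],\qquad \partial_tq_+=\mc Pq_+,\qquad \mc P-i\mc L_t^2=iT_{\mathsf Hq'}-iT_q^2 .
\]
The last operator is bounded on every $H^k_+$. If $U^\flat(t)$ is its propagator, then $U(t)=U^\flat(t)e^{it\mc L_0^2}$ is unitary, preserves $H^\infty_+$, and solves $\partial_tU=\mc PU$. Thus
\begin{equation}\label{intertwine}
\mc L_t=U(t)\mc L_0U(t)^*,\qquad q_+(t)=U(t)q_+(0).
\end{equation}

\begin{proposition}\label{P:norms}
There is $\kappa_0=\kappa_0(s,A)$ such that $\Lambda_t=\mc L_t+\kappa_0\ge\frac12$ and
\begin{equation}\label{equiv}
\|\Lambda_t^a\psi\|\simeq\|\psi\|_{H^a},\qquad \|U(t)\psi\|_{H^a}\simeq\|\psi\|_{H^a}\qquad\text{for }|a|\le1+s,\ t\in\R .
\end{equation}
In particular, $\|q(t)\|_{H^s}\simeq\|q_0\|_{H^s}$. If $A$ is small, we may take $\kappa_0=1$.
\end{proposition}

\begin{proof}
By \eqref{prod}, duality and interpolation, $T_q$ maps $H^a_+$ to $H^{a-1}_+$ with norm $O(\|q\|_{H^s})$ for $-s\le a\le1+s$. Suppose that $\|q(t)\|_{H^s}$ is small, and let $\kappa_0=1$. Then $\Lambda_t:H^a_+\to H^{a-1}_+$ is an isomorphism for these $a$, and $\frac12(D+1)\le\Lambda_t\le2(D+1)$. The latter gives the first equivalence for $|a|\le\frac12$. The former extends it to $a\le1+s$ in steps of length one, and duality gives the negative exponents. By \eqref{intertwine}, $\|\Lambda_t^sq_+(t)\|$ is constant, so a continuity argument shows that small solutions stay small. The second equivalence now follows from \eqref{intertwine}.

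For general $A$, apply \eqref{scaling} with $\lambda=\lambda(s,A)$ small. This makes the data small, lengthens the circle, and changes each Sobolev norm by a factor controlled by $\lambda$.
\end{proof}

Adding $N^a\|\psi\|$ to both sides of \eqref{equiv} for $a\geq 0$, and then dualizing, we obtain
\begin{equation}\label{equivN}
\|(\Lambda_t+N)^a\psi\|\simeq\|(D+N)^a\psi\|\simeq\|(D+N)^aU(t)\psi\|\qquad\text{for }|a|\le\tfrac12,
\end{equation}
uniformly in $N\ge1$.

Now let $v_0\in H^\infty$ be real. Let $q^\theta$ and $U^\theta$ be the solution and the propagator belonging to the data $q_0+\theta v_0$. By the usual energy estimates, $q^\theta(t)$ and $U^\theta(t)\psi$, for $\psi\in H^\infty_+$, are $C^1$ functions of $\theta$ with values in $H^\infty$. Define
\[
v(t)=\partial_\theta q^\theta(t)\big|_{\theta=0},\qquad B=\partial_\theta U^\theta(t)\big|_{\theta=0}\,U(t)^* .
\]
Then $v$ solves the linearized equation
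\begin{equation}\label{lin}
\partial_tv=\mathsf Hv''-2(qv)',
\end{equation}
and $B$ is a continuous antisymmetric operator on $H^\infty_+$. Writing $U=U(t)$ and differentiating \eqref{intertwine}, we find
\begin{equation}\label{dU}
[\mc L_t,B]=T_{v(t)}-UT_{v_0}U^*,\qquad v_+(t)=Uv_+(0)+Bq_+(t).
\end{equation}

\begin{proposition}\label{P:reduce}
Let $\sigma=s$, or let $s\ge0$ and $\sigma=s-\frac12$. Then
\[
\|v(t)\|_{H^\sigma}\lesssim\|v_0\|_{H^\sigma}+\|B\|_{L^2\to H^{\sigma-s}} .
\]
\end{proposition}

\begin{proof}
By scaling we may assume $\|q_0\|_{H^s}\le\delta$ with $\delta$ small. Put $\gamma=\|v(t)\|_{H^\sigma}+\|v_0\|_{H^\sigma}$. Let $\Pi_N=1_{[N/2,N)}(\Lambda_t)$ for dyadic $N\ge1$, and let $B_{NM}=\Pi_NB\Pi_M$. Choose $a$ with $\max\{\frac12,|\sigma|\}<a<1+s$. By \eqref{dU}, \eqref{prod} and \eqref{equiv},
\[
\|\Lambda_tB_{NM}-B_{NM}\Lambda_t\|\lesssim\gamma N^{-\sigma}M^a .
\]
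The left side is at least $(\frac N2-M)\|B_{NM}\|$. Hence
\[
\|B_{MN}\|=\|B_{NM}\|\lesssim\gamma N^{-1-\sigma}M^a\qquad\text{for }N\ge4M .
\]
As $\|\Pi_Mq_+(t)\|\lesssim\delta M^{-s}$, the contribution of these blocks to $\|Bq_+(t)\|_{H^\sigma}$ is
\[
\lesssim\delta\gamma\sum_{N\ge4M}\bigl(N^{-1}M^{a-s}+N^{-1-\sigma-s}M^{a+\sigma}\bigr)\lesssim\delta\gamma .
\]
Here we used $1+\sigma+s>0$ and $a<1+s$. The remaining blocks have $N\simeq M$ and satisfy $\|B_{NM}\|\lesssim N^{s-\sigma}\|B\|_{L^2\to H^{\sigma-s}}$. By orthogonality they contribute $O(\delta\|B\|_{L^2\to H^{\sigma-s}})$. Insert these bounds in the second identity of \eqref{dU}, recall that $v$ is real, and absorb the term $\delta\|v(t)\|_{H^\sigma}$.
\end{proof}

\section{The variation of the propagator}\label{S:var}

Fix $t>0$ and let $V_\eta=U^*S_\eta^*U$. This is a contraction semigroup preserving $H^\infty_+$. We first derive the form of G\'erard's identities \cite{Ger} that we need.

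\subsection{The conjugated shifts}
On the line, for $\xi\ge0$,
\begin{equation}\label{kernel}
\wh{\mc P\psi}(\xi)=i\xi^2\wh\psi(\xi)-\frac{2i}{\sqrt{2\pi}}\int_0^\infty\min(\xi,\zeta)\,\wh q(\xi-\zeta)\wh\psi(\zeta)\,d\zeta .
\end{equation}
On the circle, $(2\pi)^{-1/2}\int$ is replaced by a sum. From the identity
\[
\min(\xi+\eta,\zeta)-\min\bigl(\xi,\max(\zeta-\eta,0)\bigr)=\min(\zeta,\eta)
\]
we obtain, in both geometries,
\begin{equation}\label{SP}
[S_\eta^*,\mc P]=2iS_\eta^*\mc L\min(D,\eta)-i\eta^2S_\eta^* .
\end{equation}

On the circle, the right side equals $i(2\mc L+1)S_1^*$ when $\eta=1$, and $\mc P1=0$. Integrating in time gives
\begin{equation}\label{VT}
V_1=e^{it(2\mc L_0+1)}S_1^*,\qquad U1=1 .
\end{equation}

On the line, $h^{-1}\min(D,h)\to1$ strongly as $h\downarrow0$. Integrating \eqref{SP} and \eqref{kernel} in time gives
\begin{equation}\label{VR}
V_h\psi=S_h^*\psi+2ith\,\mc L_0\psi+o(h),\qquad 1_{[0,h)}(D)(U\psi-\psi)=O(h^{3/2})
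\end{equation}
in $L^2$, uniformly for $\psi$ in compact subsets of $H^\infty_+$. (The errors here depend on $q$ and $t$.)

Let $f\in H^\infty_+(\R)$ and $F(\eta)=U^*S_\eta^*f=V_\eta U^*f$. By \eqref{VR},
\begin{equation}\label{edge}
\frac1h1_{[0,h)}(D)F(\eta)=\frac1{h\sqrt{2\pi}}\int_0^he^{i\xi x}\wh f(\eta+\xi)\,d\xi+O_{L^2}(h^{1/2}).
\end{equation}
Since $S_h^*F=e^{-ihx}(F-1_{[0,h)}(D)F)$, taking difference quotients shows that
\begin{equation}\label{PDE}
\partial_\eta F=-ixF+2it\mc L_0F-(2\pi)^{-1/2}\wh f(\eta),\qquad F(0)=U^*f,
\end{equation}
in the sense of distributions on $\{\eta>0\}$.

\subsection{A formula for $B$}
To $f\in H^\infty_+$ we associate its \emph{orbit} $F$, together with a rule of integration:
\begin{align*}
F(\eta)&=U^*S_\eta^*f, & \int_\Omega&=t\int_0^\infty d\eta &&\text{on }\R,\\
F(n,y)&=e^{-2iy\mc L_0}U^*S_n^*f, & \int_\Omega&=\sum_{n\ge1}\int_0^tdy&&\text{on }\T .
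\end{align*}
The orbit of $g$ is denoted by $G$.

\begin{proposition}\label{P:formula}
For $f,g\in H^\infty_+$,
\begin{equation}\label{formula}
i\la g,Bf\ra=2\int_\Omega\la G,v_0F\ra .
\end{equation}
\end{proposition}

\begin{proof}
Let $f_0=U^*f$, $g_0=U^*g$, and
\[
\Phi(\eta)=\la V^\theta_\eta g_0,V_\eta f_0\ra-\la S_\eta^*U^\theta g_0,S_\eta^*Uf_0\ra .
\]
Writing $\phi=V_\eta^\theta g_0$ and $\psi=V_\eta f_0$, we have
\begin{align*}
\Phi(\eta+h)-\Phi(\eta)={}&\la V_h^\theta\phi,V_h\psi\ra-\la S_h^*\phi,S_h^*\psi\ra\\
&+\la U^\theta\phi,1_{[0,h)}(D)U\psi\ra-\la\phi,1_{[0,h)}(D)\psi\ra .
\end{align*}
On the line, \eqref{VR} shows that this is $2ith\theta\la\phi,v_0\psi\ra+o(h)$. On the circle take $h=1$. By \eqref{VT} the second line vanishes, and the first equals
\[
\bigl\la V_1^\theta\phi,(1-e^{2it\mc L_0^\theta}e^{-2it\mc L_0})V_1\psi\bigr\ra
=2i\theta\int_0^t\bigl\la e^{-2iy\mc L_0^\theta}V_1^\theta\phi,\,v_0e^{-2iy\mc L_0}V_1\psi\bigr\ra\,dy .
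\]
Since $\|V_\eta f_0\|$ decays rapidly, we may integrate or sum in $\eta$, divide by $\theta$, and let $\theta\to0$. The result is $-\lim\Phi(0)/\theta=2i\int_\Omega\la G,v_0F\ra$. The left side equals $\la Bg,f\ra=-\la g,Bf\ra$.
\end{proof}

When $v_0$ is a derivative, the main part of this integral can be evaluated.

\begin{proposition}\label{P:decomp}
Let $v_0=w'$, where $w\in H^\infty$ is real and, on the circle, has mean zero. Put $W=2\Re(Uw_+)$. Then
\begin{equation}\label{decomp}
iB=UT_wU^*-T_W+E,\qquad\text{where}\quad\la g,Ef\ra=-2i\int_\Omega\la G,[T_w,T_{q_0}]F\ra .
\end{equation}
\end{proposition}

\begin{proof}
Since $T_{w'}=-i[T_w,\mc L_0]-i[T_w,T_{q_0}]$, we must show that
\begin{equation}\label{cob}
-2i\int_\Omega\la G,[T_w,\mc L_0]F\ra=\la U^*g,wU^*f\ra-\la g,Wf\ra .
\end{equation}
On the line we may assume, by density, that $\wh f,\wh g\in C_c^\infty(0,\infty)$. We have $\la S_h^*G,wS_h^*F\ra=\la S_hS_h^*G,wS_hS_h^*F\ra$. So \eqref{VR} and \eqref{edge} give
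\[
\partial_\eta\la G,wF\ra=2it\la G,[T_w,\mc L_0]F\ra-\tfrac1{\sqrt{2\pi}}\Bigl[\ol{\wh g(\eta)}\la w_+,F\ra+\wh f(\eta)\la G,w_+\ra\Bigr].
\]
Now $(2\pi)^{-1/2}\la w_+,F(\eta)\ra=(2\pi)^{-1/2}\la S_\eta Uw_+,f\ra$ is the Fourier transform of $\ol{Uw_+}\,f$ at $\eta$, and similarly for $G$. Integrating in $\eta$ and using Plancherel's theorem gives \eqref{cob}.

On the circle, $\partial_y\la G,wF\ra=-2i\la G,[T_w,\mc L_0]F\ra$. Write $F_n=F(n,0)$. By \eqref{VT}, $F(n+1,t)=e^{it}S_1^*F_n$ and $F_n$ has mean $\wh f(n)$. So the left side of \eqref{cob} is
\begin{multline*}
\la G_0,wF_0\ra+\sum_{n\ge0}\Bigl[\la S_1^*G_n,wS_1^*F_n\ra-\la G_n,wF_n\ra\Bigr]\\
=\la G_0,wF_0\ra-\sum_{n\ge0}\Bigl[\ol{\wh g(n)}\la w_+,F_n\ra+\wh f(n)\la G_n,w_+\ra\Bigr],
\end{multline*}
and we conclude as before.
\end{proof}

\section{Estimates for the variation}\label{S:est}

\subsection{Smoothing on the line}
For the orbit $F$ of $f\in H^\infty_+(\R)$, put
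\[
\sF(x,z)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{i\eta z}F(\eta,x)\,d\eta,\qquad c_t=1+t^{-1/2}.
\]
Note that $tc_t\le tc_t^2\lesssim\la t\ra$.

\begin{proposition}\label{P:smooth}
Let $-\frac12<s<0$ and $\|q_0\|_{H^s(\R)}\le\delta$, with $\delta=\delta(s)$ small. Then for all $t>0$,
\begin{equation}\label{smooth}
\|F\|_{L^\infty_xL^2_\eta}\le\|e^{-i\Theta}\sF\|_{\mc X}\lesssim c_t\|f\| .
\end{equation}
Moreover, if $w$ is real and bounded, with spectrum in $[-2,2]$, then
\begin{equation}\label{flux}
\Bigl|\int_0^\infty\la F,w'F\ra\,d\eta\Bigr|\lesssim c_t^2\|w\|_{L^\infty}\|f\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The first inequality in \eqref{smooth} is Plancherel's theorem. Normalize $\|f\|=\|w\|_{L^\infty}=1$ and put $Y=e^{-i\Theta}\sF$.

\emph{Step 1: reduction to a local $L^2$ bound.} Transforming \eqref{PDE} in $\eta$ gives $DY=Z+\Sigma$, where
\[
Z=e^{-i\Theta}C_+(q_0\sF),\qquad \Sigma=\frac{i\,e^{-i\Theta}}{2t\sqrt{2\pi}}\bigl[(U^*f)(x)-f(z)\bigr].
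\]
By Lemmas~\ref{L:mult} and \ref{L:A2}, $\|Z\|_{H^s_xL^2_z}\lesssim\delta\|Y\|_{\mc X}$. We claim that
\begin{equation}\label{source}
\|\wh\Sigma(\xi,\cdot)\|_{L^2_z}+\Bigl\|\int_I\Sigma\,dx\Bigr\|_{L^2_z}\lesssim t^{-1/2}
\end{equation}
for every $\xi$ and every bounded interval $I$. Indeed, the map $u\mapsto\int e^{-i\Theta}u(x)\,dx$ has norm $\sqrt{4\pi t}$ from $L^2_x$ to $L^2_z$, which handles the term $U^*f$. For the term $f(z)$, note that the Fourier transform of $e^{-i\Theta}$ in $x$ has modulus $\sqrt{2t}$, and that the Fresnel integrals $\int_Ie^{-i\Theta}dx$ are $O(\sqrt t)$.

Since $F\in L^2_\eta H^1_x$ and $Z\in L^2_{x,z}$, the bound \eqref{source} shows that $\|Y\|_{\mc X}$ is finite. Indicators of intervals of length at most one are bounded in $H^{-s}$, because $-s<\frac12$. Therefore
\begin{multline}\label{step1}
\sup_{N\ge2}N^{1/2}\|P_NY\|_{L^2_{x,z}}+\sup_{|x-x'|\le1}\|Y(x)-Y(x')\|_{L^2_z}+\|\sD\sF\|_{\mc Y^{-1-s}}\\
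\lesssim t^{-1/2}+\delta\|Y\|_{\mc X}.
\end{multline}
For the last term we used $-1-s<-\frac12<s$. Taking $\delta$ small, we deduce that
\begin{equation}\label{local}
\|Y\|_{\mc X}^2\lesssim t^{-1}+\sup_{x_0}\int_0^\infty\!\!\int_{x_0}^{x_0+1}|F|^2\,dx\,d\eta .
\end{equation}

\emph{Step 2: a commutator estimate for $t\ge1$.} Since $2+2s>1$, \eqref{equiv} gives
\begin{equation}\label{lowF}
\int_0^\infty\|P_{\le16}F\|^2\,d\eta\lesssim\int_0^\infty\|S_\eta^*f\|_{H^{-1-s}}^2\,d\eta\lesssim1 .
\end{equation}
Let $p(\xi)=1-\varphi(\xi/4)$ and define selfadjoint operators on $L^2(\R)$ by
\[
\mc A=p(D)wp(D),\qquad\mc A'=p'(D)wp(D)+p(D)wp'(D),\qquad\mc K=w-\mc A .
\]
The operator $\mc A$ preserves $L^2_+$. The operators $\mc A'$ and $\mc K$ are bounded and are unchanged by composition with $P_{\le16}$ on either side. For small $h>0$ we have $S_h\mc AS_h^*=p(D-h)wp(D-h)$ on $L^2_+$. Hence \eqref{VR} yields
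\begin{align*}
\partial_\eta\la F,\mc AF\ra&=2it\la F,[\mc A,\mc L_0]F\ra-\la F,\mc A'F\ra\\
&=-2t\la F,w'F\ra+4t\Im\la\mc KF,DF-q_0F\ra-\la F,\mc A'F\ra .
\end{align*}
We integrate in $\eta$ and divide by $t$. By \eqref{lowF}, Plancherel's theorem and Lemma~\ref{L:mult},
\[
\Bigl|\int_0^\infty\la F,w'F\ra\,d\eta\Bigr|\lesssim1+\|\mc K\sF\|_{\mc Y^{-s}}\|q_0\sF\|_{\mc Y^s}\lesssim1+\delta\|Y\|_{\mc X}\|\mc K\sF\|_{\mc Y^{-s}} .
\]
The commutator $[\sD,\mc K]=[D,\mc K]+\frac i{2t}\mc A'$ is bounded, and it too is unchanged by composition with $P_{\le16}$. In particular, $\mc K$ is bounded on $\mc Y^b$ for $|b|\le1$. Thus, by \eqref{lowF} and \eqref{step1},
\[
\|\mc K\sF\|_{\mc Y^{-s}}\lesssim\|\mc K\sF\|_{\mc Y^0}+\|[\sD,\mc K]\sF\|_{\mc Y^0}+\|\mc K\sD\sF\|_{\mc Y^{-1-s}}\lesssim1+\delta\|Y\|_{\mc X}.
\]
We conclude that
\begin{equation}\label{step2}
\Bigl|\int_0^\infty\la F,w'F\ra\,d\eta\Bigr|\lesssim1+\delta^2\|Y\|_{\mc X}^2 .
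\end{equation}

\emph{Step 3: conclusion.} Choose $w$ so that $w'$ is a nonnegative Schwartz function, with spectrum in $[-2,2]$, that is positive on $[0,1]$. Applying \eqref{step2} to its translates and using \eqref{local} gives $\|Y\|_{\mc X}\lesssim1$ for small $\delta$. This proves \eqref{smooth} for $t\ge1$, and then \eqref{step2} gives \eqref{flux} for $t\geq 1$.

For $t<1$, apply \eqref{scaling} with $\lambda=\sqrt t$, replacing $f$ and $w$ by $f(\lambda x)$ and $w(\lambda x)$. The time becomes $1$, the $H^s$ norm of the data does not increase, and the spectrum of $w$ shrinks. The ratio $t\int\la F,w'F\ra\,d\eta/\|f\|^2$ is unchanged. This proves \eqref{flux}, and \eqref{smooth} follows from \eqref{local}.
\end{proof}

\subsection{Bounds for $B$ on the line}

\begin{proposition}\label{P:line}
Let $s>-\frac12$, $\|q_0\|_{H^s(\R)}\le A$ and $t>0$. The operator $E$ in \eqref{decomp} satisfies
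\begin{equation}\label{ER}
\|E\|\lesssim\la t\ra\|q_0\|_{H^b}\|w\|_{H^{-b}}\qquad\text{for }-\tfrac12<b\le0 .
\end{equation}
If $v_0$ has spectrum in $[-2,2]$, then
\begin{align}
\|B\|&\lesssim\la t\ra\|w\|_{L^\infty}\quad\text{if $v_0=w'$ with $w$ bounded},\label{B1}\\
\|B\|_{L^2\to H^{-1/2}}&\lesssim\la t\ra\|v_0\|,\label{B2}\\
\|B\|_{H^s\to H^{s-1/2}}&\lesssim\la t\ra\|v_0\|\quad\text{if }s<0 .\label{B3}
\end{align}
\end{proposition}

\begin{proof}
If $s\ge0$, replace it by $-\frac14$. By scaling, we may then assume that Proposition~\ref{P:smooth} applies and that $\kappa_0=1$. By Plancherel's theorem and Lemmas~\ref{L:mult} and \ref{L:A2},
\[
\Bigl|\int_0^\infty\la wG,C_-(q_0F)\ra\,d\eta\Bigr|\lesssim\|w\sG\|_{\mc Y^{-b}}\|q_0\sF\|_{\mc Y^b}\lesssim c_t^2\|w\|_{H^{-b}}\|q_0\|_{H^b}\|f\|\|g\| .
\]
Together with \eqref{Hankel}, this gives \eqref{ER}. Since $iB$ is symmetric, \eqref{B1} follows from \eqref{formula} and \eqref{flux}. Next, normalize $\|v_0\|=1$. By \eqref{smooth} and density,
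\begin{equation}\label{Kato}
\|v_0U^*S_\eta^*f\|_{L^2_{\eta,x}}\lesssim c_t\|f\|\qquad\text{for all }f\in L^2_+ .
\end{equation}
As $\|G\|_{L^2_{\eta,x}}=\|D^{1/2}g\|$, the bound \eqref{B2} follows from \eqref{formula}.

For \eqref{B3} we need a version of \eqref{Kato} with derivatives. Fix $a$ with $|s|<a<\frac12$. Let $\wh g\in C_c^\infty(0,2N)$ and $\|g\|=1$, so that $G(\eta)=0$ for $\eta\ge2N$. We claim that
\begin{equation}\label{weighted}
\|(D+N)^aT_{v_0}G\|_{L^2_{\eta,x}}\lesssim c_tN^a .
\end{equation}
Assume this for the moment. For $\eta\le2N$, \eqref{equivN} gives $\|(D+N)^{-a}F(\eta)\|\lesssim\|(D+N)^{-a}f\|$. So \eqref{formula} yields
\[
\|P_NBf\|\lesssim\la t\ra N^{a+1/2}\|(D+N)^{-a}f\| .
\]
This implies \eqref{B3}, because $\sum_NN^{2s+2a}(\xi+N)^{-2a}\lesssim(1+\xi)^{2s}$ for $-a<s<0$.

It remains to prove \eqref{weighted}. For dyadic $\kappa\ge N$ let $R_t=(\mc L_t+\kappa)^{-1}$. By \eqref{equivN} and the spectral theorem,
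\[
\|(D+N)^a\psi\|^2\lesssim N^{2a}\|\psi\|^2+\sum_{\kappa\ge N}\kappa^{2a}\|(1-\kappa R_0)\psi\|^2 .
\]
In view of \eqref{Kato} and $2a<1$, it suffices to show that
\begin{equation}\label{two}
\|[\kappa R_0,T_{v_0}]G\|_{L^2_{\eta,x}}+\|v_0(1-\kappa R_0)G\|_{L^2_{\eta,x}}\lesssim c_t(N/\kappa)^{1/2}.
\end{equation}
We will use that $\|R_t\|_{H^s\to L^2}\lesssim\kappa^{-1-s}\le\kappa^{-1/2}$, which follows from \eqref{equiv}.

We have $[\mc L_0,T_{v_0}]=-iT_{v_0'}+Q-Q^*$, where $Q\psi=C_+(q_0C_-(v_0\psi))$. The function $C_-(v_0\psi)$ has spectrum in $[-2,0]$, so $Q$ is bounded from $L^2_+$ to $H^s_+$. Hence $[\kappa R_0,T_{v_0}]=-\kappa R_0[\mc L_0,T_{v_0}]R_0$ has norm $O(\kappa^{-1/2})$. As $\|G\|_{L^2_{\eta,x}}\lesssim N^{1/2}$, the first term in \eqref{two} is acceptable.

For the second term, write $(1-\kappa R_0)G(\eta)=U^*k(\eta)$, where
\[
k(\eta)=S_\eta^*g-\kappa\psi_\eta,\qquad\psi_\eta=R_tS_\eta^*g .
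\]
Since $[\mc L_t,S_h^*]=-hS_h^*+S_h^*T_{q(t)}1_{[0,h)}(D)$, we have
\[
k(\eta+h)-S_h^*k(\eta)=\kappa R_tS_h^*\bigl(-h+T_{q(t)}1_{[0,h)}(D)\bigr)\psi_\eta .
\]
Let $m=R_tq_+(t)$; this is the gauge of \cite{KLV}, and $\|m\|\lesssim\kappa^{-1/2}$. The identity $(\xi+\kappa)\wh{\psi_\eta}(\xi)=\wh g(\xi+\eta)+\wh{q(t)\psi_\eta}(\xi)$ shows that $\wh{\psi_\eta}$ is continuous on $[0,\infty)$, with
\[
\kappa\wh{\psi_\eta}(0)=\wh g(\eta)+(2\pi)^{-1/2}\la m,S_\eta^*g\ra .
\]
Dividing by $h$ and letting $h\downarrow0$, we obtain the Duhamel formula
\[
k(\eta)=S_\eta^*k(0)+\int_0^\eta S_{\eta-\zeta}^*\phi(\zeta)\,d\zeta,\qquad\phi(\zeta)=-\kappa R_t^2S_\zeta^*g+\frac{\kappa\wh{\psi_\zeta}(0)}{\sqrt{2\pi}}\,m .
\]
Here $\phi$ vanishes for $\zeta\ge2N$, and $\|\phi(\zeta)\|\lesssim\kappa^{-1}+\kappa^{-1/2}|\wh g(\zeta)|$. Also $\|k(0)\|=\|\mc L_tR_tg\|\lesssim\kappa^{-1/2}\|g\|_{H^{1/2}}$. Therefore
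\[
\|k(0)\|+\int_0^\infty\|\phi(\zeta)\|\,d\zeta\lesssim(N/\kappa)^{1/2}.
\]
Minkowski's inequality and \eqref{Kato} complete the proof of \eqref{two}.
\end{proof}

\subsection{Bounds for $B$ on the circle}
Here the eigenfunction expansion of $\mc L_0$ takes the place of Proposition~\ref{P:smooth}.

\begin{proposition}\label{P:circle}
Let $s>-\frac12$, $\|q_0\|_{H^s(\T)}\le A$ and $t>0$. Then
\begin{equation}\label{ET}
\|E\|\lesssim\la t\ra\|q_0\|_{H^b}\|w\|_{H^{1-b}}\qquad\text{for }-\tfrac12<b\le0 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $s\le0$. Let $(e_j)_{j\ge0}$ be an orthonormal eigenbasis of $\mc L_0$, with increasing eigenvalues $\lambda_j$. By the min-max principle, \eqref{equiv} gives $\lambda_j+\kappa_0\simeq1+j$. As shown in \cite{GK}, the same principle and the identity $S_1^*\mc L_0S_1=\mc L_0+1$ give $\lambda_{j+1}\ge\lambda_j+1$.

The eigenfunctions $Ue_j$ of $\mc L_t$ are uniformly bounded. To see this, choose an integer $n$ with $|n-\lambda_j|\le1$ and let $\psi=e^{-inx}Ue_j$. Then
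\[
D\psi=(\lambda_j-n)\psi+1_{[-n,\infty)}(D)(q(t)\psi).
\]
By \eqref{prod}, $\|\psi\|_{H^{1+s}}\lesssim\|\psi\|_{H^{a'}}$ for $\frac12<a'<1+s$. Interpolation with $\|\psi\|=1$ gives $\|\psi\|_{H^{1+s}}\lesssim1$. Consequently, the coefficients $F_{nj}=\la e_j,U^*S_n^*f\ra$ satisfy
\begin{equation}\label{Bessel}
\sum_n|F_{nj}|^2\le\|\ol{Ue_j}\,f\|^2\lesssim\|f\|^2 .
\end{equation}

Consider the matrix $\Gamma_{jk}=\int_0^te^{2iy(\lambda_j-\lambda_k)}dy$. When the $\lambda_j$ are $1$-separated, the off-diagonal matrix $1/(\lambda_j-\lambda_k)$ has norm at most $\pi$ on $\ell^2$ \cite{MV}. Hence $\|\Gamma\|\lesssim\la t\ra$. Fix $a$ with $|b|<a<\frac12$, and let $\rho_j=(K+j)^a$ with $K\ge1$. If $M_-\le M_+$ are the numbers $K+j$ and $K+k$, then $|\Gamma_{jk}|\le|j-k|^{-1}$ implies
\[
|(\rho_j/\rho_k-1)\Gamma_{jk}|\lesssim M_+^{a-1}M_-^{-a}.
\]
This kernel is bounded on $\ell^2$, by Schur's test with the weight $(K+j)^{-1/2}$. Thus $\|\rho\Gamma\rho^{-1}\|\lesssim\la t\ra$, uniformly in $K$.

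Let $\phi,\psi\in H^\infty_+$ have coefficients $\phi_j,\psi_j$ in the basis $(e_j)$. By this matrix bound, Cauchy--Schwarz in $n$, \eqref{Bessel} and \eqref{equivN},
\begin{equation}\label{rank1}
\begin{aligned}
\Bigl|\int_\Omega\la G,\phi\ra\la\psi,F\ra\Bigr|&=\Bigl|\sum_{n\ge1}\sum_{j,k}\ol{G_{nj}}\,\phi_j\,\Gamma_{jk}\,\ol{\psi_k}\,F_{nk}\Bigr|\\
&\lesssim\la t\ra\|f\|\|g\|\,\|(D+K)^{-a}\phi\|\,\|(D+K)^a\psi\| .
\end{aligned}
\end{equation}

The two terms in \eqref{Hankel} are treated alike. The first is
\[
\la C_-(q_0G),wF\ra=\sum_{K\text{ dyadic}}\ \sum_{\nu=1}^{2K}\la G,S_\nu^*C_+q_0\ra\la S_\nu^*P_Kw_+,F\ra .
\]
Applying \eqref{rank1} and Cauchy--Schwarz in $\nu$, we get
\[
\|E\|\lesssim\la t\ra\sum_KK\|P_Kw\|\Bigl(\sum_{\xi\ge1}\min\{1,\tfrac\xi K\}\bigl(1+\tfrac\xi K\bigr)^{-2a}|\wh{q_0}(\xi)|^2\Bigr)^{1/2}.
\]
Finally, $\sum_KK^{2b}\min\{1,\xi/K\}(1+\xi/K)^{-2a}\lesssim\xi^{2b}$, because $-a<b<\frac12$. Cauchy--Schwarz in $K$ gives \eqref{ET}.
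\end{proof}

\section{Lipschitz well-posedness}\label{S:WP}

Let $\mc M(t_1,t_0)$ be the propagator of \eqref{lin} on $H^\infty$. If $w$ solves $\partial_tw=\mathsf Hw''-2qw'$, then $w'$ solves \eqref{lin}, and $\la w,v\ra$ is constant for every solution $v$ of \eqref{lin}. This gives the familiar symplectic identity
\begin{equation}\label{sympl}
\la w_1,\mc M(t,0)w_0'\ra=-\la\mc M(0,t)w_1',w_0\ra .
\end{equation}

\begin{proposition}\label{P:lin}
Let $s>-\frac12$, $\|q_0\|_{H^s}\le A$ and $t\in\R$. For $w\in H^\infty$,
\begin{equation}\label{lin1}
\|\mc M(t,0)w'\|_{H^{\sigma-\ell}}\lesssim\la t\ra\|w\|_{H^{\sigma+1}}\qquad\text{for }-1-s\le\sigma\le s+\ell .
\end{equation}
If $v_0$ has spectrum in $[-2,2]$ on the line, or is constant on the circle, then
\begin{equation}\label{lin2}
\|\mc M(t,0)v_0\|_{H^{s-\alpha}}\lesssim\la t\ra\|v_0\| .
\end{equation}
If in addition $v_0=w'$ with $w\in L^\infty(\R)$, then
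\begin{equation}\label{lin3}
\|\mc M(t,0)v_0\|_{H^s}\lesssim\la t\ra\bigl(\|v_0\|+\|w\|_{L^\infty}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By the reflection symmetry we may take $t>0$. By \eqref{equiv},
\[
\|w\|_{L^\infty}+\|W\|_{L^\infty}\lesssim\|w\|_{H^{1+s}} .
\]
Combine this with \eqref{decomp}, and with \eqref{ER} or \eqref{ET} for $b=\min\{s,0\}$. We obtain $\|B\|\lesssim\la t\ra\|w\|_{H^{1+s+\ell}}$. Proposition~\ref{P:reduce} now proves \eqref{lin1} for $\sigma=s+\ell$. Since $\|q(t)\|_{H^s}\lesssim1$, the same estimate holds for $\mc M(0,t)$. Then \eqref{sympl} gives
\[
|\la w_1,\mc M(t,0)w'\ra|\lesssim\la t\ra\|w_1\|_{H^{1+s+\ell}}\|w\|_{H^{-s}},
\]
which is \eqref{lin1} for $\sigma=-1-s$. The other values follow by interpolation.

On the circle, \eqref{lin2} holds because $\mc M(t,0)1=1-2tq'(t)$. On the line, it follows from \eqref{B2} and Proposition~\ref{P:reduce} when $s\ge0$, and from \eqref{B3}, \eqref{dU} and \eqref{equiv} when $s<0$. Lastly, \eqref{lin3} follows from \eqref{B1} and Proposition~\ref{P:reduce}.
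\end{proof}

\begin{proof}[Proof of the estimates in Theorems~\ref{T:main} and \ref{T:prim} and Corollary~\ref{C:Holder}]
First let the data be smooth, and put $v_0=\wt q(0)-q(0)$. The segment joining the data lies in the ball of radius $A$. If $\mc M^\theta$ denotes the linearized propagator of $q^\theta$, then
\[
\wt q(t)-q(t)=\int_0^1\mc M^\theta(t,0)v_0\,d\theta .
\]
Split $v_0=v_{\rm lo}+w_{\rm hi}'$, where $v_{\rm lo}$ is $P_1v_0$ on the line and the mean of $v_0$ on the circle. We can do this with $\|v_{\rm lo}\|+\|w_{\rm hi}\|_{H^{\sigma+1}}\lesssim\|v_0\|_{H^\sigma}$.

By \eqref{lin1} and \eqref{lin2}, the bound \eqref{Lip} holds for $r\le\min\{\sigma-\ell,s-\alpha\}$. This is the range \eqref{range}: if $\ell>0$, then $\sigma-\ell=\sigma+2s\ge s-1=s-\alpha$. The estimate in Theorem~\ref{T:prim} follows from \eqref{lin1} and \eqref{lin3}, noting that $v_{\rm lo}=0$ on the circle.

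Next, $U(t)$ is bounded on $H^s_+$ and on $H^{s+1}_+$, so \eqref{intertwine} gives
\[
\|(1-P_{\le N})q(t)\|_{H^s}\lesssim\|(1-P_{\le K})q_0\|_{H^s}+\tfrac KN\|q_0\|_{H^s}.
\]
Together with \eqref{Lip} for $\sigma=s$, this shows that if smooth data converge in $H^s$, then the solutions converge in $C([-T,T];H^s)$ for every $T$. We thus recover the flow of \cite{KLV}. The estimates pass to this flow when we approximate the data by their images under $P_{\le N}$.

Finally, the H\"older bound follows by interpolating \eqref{Lip}, for $\sigma=s$ and $r=s-\alpha$, with $\|q(t)-\wt q(t)\|_{H^s}\lesssim1$.
\end{proof}

\section{Sharpness}\label{S:sharp}

The condition $r\le\sigma$ is already necessary at $t=0$. For the other two conditions in \eqref{range} we use the wave packets
\begin{equation}\label{packet}
q_0=2\Re f,\qquad f(x)=\eps N^{-s}e^{iNx}\chi(x),\qquad N\to\infty .
\end{equation}
On the line, $\chi\neq0$ is a Schwartz function with spectrum in $[-1,1]$. On the circle, $\chi=1+e^{ix}$. Using Proposition~\ref{P:norms}, we fix $\eps>0$ so small that $\sup_t\|q(t)\|_{H^s}\le A/2$.

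\subsection{The condition $r\le s-\alpha$}
The following proposition shows that this condition is necessary, and it also proves the negative statements in Corollary~\ref{C:Holder}. The data are modeled on those of Koch and Tzvetkov \cite{KT}.

\begin{proposition}
Fix $t>0$. For large $N$ there is a real $v_0\in H^\infty$ such that the solutions $q$ and $\wt q$ with data $q_0$ and $q_0+v_0$ satisfy, for each $r\in\R$,
\[
\|v_0\|_{H^{1+s}}\lesssim N^{-\alpha}\qquad\text{and}\qquad\|q(t)-\wt q(t)\|_{H^r}\gtrsim N^{r-s}.
\]
\end{proposition}

\begin{proof}
By \eqref{equiv}, $\|Uf\|_{H^{\pm1/2}}\lesssim N^{\pm1/2}\|f\|$. So there is a constant $C_1$ such that $P=1_{[N/C_1,C_1N]}(D)$ satisfies $\|PUf\|\ge\frac12\|f\|$. With $c=(2tC_1N)^{-1}$, it follows that
\begin{equation}\label{boost}
\|P(e^{-2itcD}-1)Uf\|\gtrsim\|f\|\simeq N^{-s}.
\end{equation}
On the circle, take $v_0=c$ and use the Galilei symmetry.

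On the line, take $v_0=c\,\varphi(x/L)$ with $L=C_2N$ and $C_2$ large. Then $\|v_0\|_{H^{1+s}}\lesssim(C_2/N)^{1/2}$. Below, $N$ is large depending on $C_2$, and implicit constants do not depend on $C_2$. For $0\le\theta\le1$ let $f^\theta=U^\theta f$, whose orbit is $F(\eta)=V^\theta_\eta f$.

By conservation of the $L^2$ norm, $\|q^\theta(t)\|=\|q^\theta(0)\|=o(N^{1/2})$. Since $\|\psi\|_{L^\infty}\lesssim N^{-1/2}\|(D+N)\psi\|$, we get $\|(\mc L^\theta+N)\psi\|\simeq\|(D+N)\psi\|$ at both times. Hence
\[
\|(\mc L_0^\theta+N)F\|=\|(\mc L^\theta_t+N)S_\eta^*f^\theta\|\lesssim\|(\mc L_t^\theta+N)f^\theta\|=\|(\mc L_0^\theta+N)f\|\lesssim N\|f\| .
\]
As $V^\theta_\eta$ is a contraction semigroup, \eqref{VR} also gives $\|\partial_\eta F\|\le\|xf\|+2t\|\mc L_0^\theta f\|\lesssim N\|f\|$. Dividing \eqref{PDE} by $x$, we find that
\[
\|F(\eta)\|_{L^2(|x|\ge L)}\lesssim C_2^{-1}\|f\|+L^{-1/2}|\wh{f^\theta}(\eta)| .
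\]
Now apply \eqref{formula} to $g=Pg$, and use $\int_0^\infty\la G,F\ra\,d\eta=\la g,Df^\theta\ra$. This gives
\[
\|P(\partial_\theta+2itcD)f^\theta\|\le2t\int_0^{C_1N}\|(v_0-c)F\|\,d\eta\lesssim(C_2^{-1}+N^{-1})\|f\| .
\]
The same bound therefore holds for $\|P(f^1-e^{-2itcD}f^0)\|$. For $C_2$ large, \eqref{boost} yields $\|P(f^1-f^0)\|\gtrsim N^{-s}$. Finally, $\wt q_+(t)-q_+(t)=f^1-f^0+U^1C_+v_0$, and $\|PU^1C_+v_0\|\lesssim N^{-1-s}$ by \eqref{equiv}.
\end{proof}

\subsection{The condition $\sigma\ge-1-s$}

\begin{proposition}
If $\sigma<-1-s$, then for every $r$ and every $T>0$, \eqref{Lip} fails on $[-T,T]$.
\end{proposition}

\begin{proof}
Suppose that it holds. Take the data \eqref{packet} and $t=\pi/2N$. Fix a real $w$ with spectrum in $[-1,1]$, Schwartz on the line and equal to $\cos x$ on the circle, such that
\begin{equation}\label{nonzero}
\int[w(x)-w(x-\pi)]\,|\chi(x)|^2\,dx\ne0 .
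\end{equation}
Let $v_0=w'$. We evaluate $\la Uf,BUf\ra$ in two ways.

Differentiating \eqref{Lip} at the datum $q(t)$ shows that $\mc M(0,t):H^\sigma\to H^r$ is bounded, uniformly in $N$. By \eqref{sympl}, $v(t)$ is then bounded in $H^{-1-\sigma}$. Choose $\beta\in(0,1)$ with $s+\beta\le-1-\sigma$. By \eqref{dU} and \eqref{equiv}, $BUf=v_+(t)-Uw_+'$ is bounded in $H^{s+\beta}$. Thus
\begin{equation}\label{small}
|\la Uf,BUf\ra|\lesssim\|Uf\|_{H^{-s-\beta}}\lesssim N^{-\beta}\|f\|^2 .
\end{equation}

On the other hand, we can use \eqref{decomp}. For $-\frac12<b<\min\{s,0\}$ we have $\|q_0\|_{H^b}\to0$, so $\|E\|\to0$ by \eqref{ER} and \eqref{ET}. By \eqref{kernel}, $\mc Pw_+$ is bounded in $H^s$ at all times. Hence $Uw_+-w_+$ is $O(t)$ in $H^s$ and $O(1)$ in $H^{1+s}$, and so $W\to w$ uniformly.

For $0\le\eta\le1$ ($\eta\in\{0,1\}$ on the circle), the functions $f_\eta=e^{i\eta(\pi-x)}f=e^{2itN\eta}S_\eta^*f$ satisfy
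\[
t\|(\mc L_0-N)f_\eta\|\lesssim N^{-1}(1+N^{-s})\|f\|=o(\|f\|).
\]
It follows that $V_\eta f=f_\eta+o(\|f\|)$, uniformly in $\eta$. On the circle this is a consequence of \eqref{VT}. On the line, \eqref{VR} shows that the derivative of $V_{\eta-\zeta}f_\zeta$ in $\zeta$ is $2itV_{\eta-\zeta}(N-\mc L_0)f_\zeta$. Since $\la Uf,e^{-i\eta x}Uf\ra=\la f,V_\eta f\ra$, Fourier inversion of $w$ gives
\[
\la Uf,wUf\ra=\la f,w(\cdot-\pi)f\ra+o(\|f\|^2).
\]
Altogether,
\[
i\la Uf,BUf\ra=\la f,[w-w(\cdot-\pi)]f\ra+o(\|f\|^2).
\]
In view of \eqref{nonzero}, this contradicts \eqref{small}.
\end{proof}

\subsection{Growth in time and the loss on the circle}
The remaining assertions follow from the traveling waves of Benjamin \cite{Ben}. On the line, $Q_c(x-ct)$ with $Q_c(x)=2c/(1+c^2x^2)$ solves \eqref{BO}, and its $H^s$ norm is small for small $c>0$. Its derivative in $c$ is a translate of $\partial_cQ_c-tQ_c'$, whose $H^r$ norm grows linearly in $t$. So the factor $\la t\ra$ in \eqref{Lip} is optimal.

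On the circle, for $0<\rho<1$ we have the mean-zero solutions
\[
q(t,x)=2N\Re\frac{\rho e^{iN(x+ct)}}{1-\rho e^{iN(x+ct)}},\qquad c=N\Bigl(1-\frac{2\rho^2}{1-\rho^2}\Bigr).
\]
Take $\rho=\eps N^{-1-s}$, so that $\|q\|_{H^s}\simeq\eps$. For fixed small $\eps$, the linearized solution $v=\rho\,\partial_\rho q$ satisfies
\[
\|v(0)\|_{H^\sigma}\simeq N^{\sigma-s},\qquad\|v(t)\|_{H^r}\gtrsim N^r|\wh v(t,N)|\gtrsim|t|N^{r-3s}.
\]
Letting $t\to\infty$ shows that linear growth is optimal here too. Letting $N\to\infty$ shows that a Lipschitz bound for data with equal means forces $r\le\sigma+2s$. Together with $r\le\sigma$, this shows that $\ell$ cannot be decreased. The proofs of Theorems~\ref{T:main} and \ref{T:prim} are complete.

\end{document}
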